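\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\slt}{\mathrm{sl}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\bb}{\mathfrak{b}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof of the density of positive Lyapunov exponents]
{A short proof of the density of positive Lyapunov exponents for
$\SL(2,\R)$ cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Avila's theorem that, over any
non-periodic base, an $\SL(2,\R)$ cocycle can be approximated in its own
regularity class by cocycles with positive Lyapunov exponent.  The proof uses
no Kotani Theory and needs no separate treatment of periodic orbits.  The
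method also gives Avila's density and prevalence theorems for Schr\"odinger
cocycles.
\end{abstract}


\maketitle

\section{Introduction}

How much hyperbolicity one finds among linear cocycles depends on the
topology in which one looks for it.  Over an aperiodic ergodic base, positive
Lyapunov exponents are dense among bounded measurable $\SL(2,\R)$ cocycles
\cite{Kn}, although a generic continuous cocycle is uniformly hyperbolic or
has zero exponent \cite{B}.  In finer topologies a cocycle can no longer be
modified freely along an orbit, and density was first obtained for particular
bases, such as hyperbolic \cite{V} or quasiperiodic ones \cite{A1}.  Avila
\cite{A2} then settled the general case.  The purpose of this paper is to
give an elementary proof of his theorem.

Throughout, $X$ is a compact metric space, $f:X \to X$ is a homeomorphism,
and $\mu$ is an $f$-invariant Borel probability measure, not necessarily
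ergodic.  We say that $f$ is \emph{periodic on $\supp \mu$} if some $f^k$,
$k \geq 1$, is the identity there.  For $A \in C(X,\SL(2,\C))$, put
$A_n(x)=A(f^{n-1}(x)) \cdots A(x)$.  The \emph{Lyapunov exponent} of the
cocycle $A$ is
\[
L(A)=\lim_{n \to \infty} \frac 1 n \int \ln \|A_n(x)\| \, d\mu(x).
\]
By subadditivity the limit is an infimum, so $L$ is upper semicontinuous in
the uniform topology.  It is non-negative, since $\|A_n(x)\| \geq 1$.

Regularity classes are formalized as in \cite{A2}.  Let $\BB$ be a
topological space with a continuous inclusion into $C(X,\SL(2,\R))$.  It is
called \emph{ample} if there is a dense linear subspace
$\bb \subset C(X,\slt(2,\R))$, carrying a vector space topology finer than
the uniform one, such that $b \mapsto e^b A$ maps $\bb$ continuously into
$\BB$ for each $A \in \BB$.  This covers the H\"older, smooth, Gevrey and
analytic classes.

\begin{thm}[Avila] \label{general}
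If $f$ is not periodic on $\supp \mu$, then $\{A \in \BB : L(A)>0\}$ is dense
in $\BB$ for every ample $\BB$.
\end{thm}

\subsection{Schr\"odinger cocycles}

For $v \in C(X,\C)$, write
\[
A^{(v)}(x)=\begin{pmatrix} v(x) & -1 \\ 1 & 0 \end{pmatrix},
\qquad L(v)=L(A^{(v)}).
\]
Thus $L(E-v)$ is the exponent of the potential $v$ at the energy $E$.  With
little extra work, our argument also proves the following two results of
\cite{A2}.  In both, $f$ is not periodic on $\supp \mu$, and $V$ is a dense
linear subspace of $C(X,\R)$ with a vector space topology finer than the
uniform one.

\begin{thm}[Avila] \label{sch}
For each $E \in \R$, the set $\{v \in V : L(E-v)>0\}$ is dense in $V$.
\end{thm}

A Borel subset of a separable Banach space is \emph{prevalent} \cite{HSY} if
some compactly supported probability measure gives full measure to all of its
translates.

\begin{thm}[Avila] \label{prev}
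If $V$ is a separable Banach space, then the potentials $v$ for which
$\{E \in \R : L(E-v)>0\}$ is dense in $\R$ form a prevalent subset of $V$.
\end{thm}

\subsection{Further comments}

The proof of Theorem \ref{general} in \cite{A2} has two parts.  One shows,
through the holomorphic dependence of the invariant directions of uniformly
hyperbolic cocycles, that a certain local average of $L$ is analytic.  This
reduces the problem to the continuous category.  The other part is density in
that category.  If non-periodic points have positive measure, it is quoted
from Avila and Damanik \cite{AD}, whose proof combines a semicontinuity
theorem with Kotani's theorems on determinism and on finitely valued
potentials \cite{K1}, \cite{K2}, carried over to general cocycles.  Otherwise
it is derived from gap estimates over periodic orbits.  The only other proof
known to us, Xu's extension to symplectic cocycles \cite{X}, follows the same
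plan.

Here we never construct a continuous cocycle with positive exponent.  We show
that if $L$ vanishes near $A$ in $\BB$, then there are $C,\delta>0$ such that
\begin{equation} \label{idea}
\int \|(e^a A)_n(x)\| \, d\mu(x) \leq Cn
\end{equation}
for all $n \geq 2$ and all continuous $a$ of size at most $\delta$.  This is
much easier to contradict than the equation $L(e^aA)=0$, because it concerns
a single time $n$ and contains no logarithm.  It suffices to stretch one
vector by $e^{\delta n}$ along a tower of height $n$ whose base has measure
of order $1/n$.  Cancellations between successive passages through the tower
play no role.

We obtain \eqref{idea} by comparing an upper and a lower bound for $L$ at
complex parameters.  The upper bound uses the central idea of \cite{A2}:
complexify in a direction close to the generator of rotations, apply the
Poisson formula on the half-disks $z \mapsto (z,s(1-z^2))$, and continue
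analytically in $s$.  (See \cite{P} for related propagation results in
several complex variables.)  We prove what we need of it from scratch,
without invariant directions.  The lower bound is an elementary finite-time
relative of the inequality between the Lyapunov exponent and the $m$-function
in \cite{K1}, \cite{S}, which underlies the $L^2$ bounds of \cite{DS} and
\cite{AK}.  We derive it from an increasing quadratic form, in the manner of
Wojtkowski \cite{W}.  Perturbing along towers is a standard device, see
\cite{Kn} and \cite{B}.

No result of these papers is used below.  We rely only on basic facts about
harmonic and holomorphic functions, inner regularity of Borel measures, and
the Tietze extension theorem.

\subsection{Outline of the paper}

Section \ref{sec2} proves an abstract form of \eqref{idea}, and Theorem
\ref{general} is deduced from it in section \ref{pfgeneral}.  The remainder
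concerns only the Schr\"odinger case: Theorem \ref{sch} is proved in section
\ref{pfsch}, and Theorem \ref{prev} in section \ref{sec4}.

\section{Bounding the iterates when the Lyapunov exponent vanishes}
\label{sec2}

We write $|\cdot|$ for the Hermitian norm on $\C^2$, and $\|\cdot\|$ both for
the operator norm of a matrix and for the sup norm of a function on $X$.
Real and imaginary parts of matrices are taken entrywise.  Let
\[
J=\begin{pmatrix} 0 & 1 \\ -1 & 0 \end{pmatrix}, \qquad
q(\xi)=\langle iJ\xi,\xi \rangle=2 \Im (\xi_1 \overline{\xi_2})
=-i\det(\xi,\overline \xi).
\]
The Hermitian form $q$ has eigenvalues $\pm 1$ and is preserved by
$\SL(2,\R)$.  For $\kappa>0$, call $B \in C(X,\SL(2,\C))$
\emph{$\kappa$-expanding} if
\begin{equation} \label{exp}
q(B_n(x)\xi) \geq q(\xi)+\kappa\, |\xi|\, |B_n(x)\xi|
\qquad \text{for all } x \in X,\ \xi \in \C^2,\ n \geq 2.
\end{equation}
Let
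\[
\Omega=\{(z,s) \in \C^2 : |z|<2,\ |s|<2,\ |\Im s|<\Im z\}.
\]
Consider a family $B^{z,s}(x) \in \SL(2,\C)$, continuous in
$(z,s,x) \in \C^2 \times X$ and holomorphic in $(z,s)$.  Given $M>1$ and
$\theta>0$, call it \emph{$(M,\theta)$-admissible} if, for every
$(z,s) \in \Omega$, the cocycle $B^{z,s}$ is $(\theta \Im z)$-expanding and
$\|B^{z,s}\| \leq M$.  The goal of this section is the following estimate.

\begin{thm} \label{bound}
Let $B^{z,s}$ be $(M,\theta)$-admissible.  If $L(B^{t,s})=0$ for all $(t,s)$
in some neighborhood of $[-1,1] \times \{0\}$ in $\R^2$, then
\[
\int \|B^{0,1/4}_n(x)\| \, d\mu(x) \leq \frac {36 \ln M} {\theta}\, n
\qquad \text{for all } n \geq 2.
\]
\end{thm}

What matters is that the bound depends neither on the size of the
neighborhood nor on $\mu$.

\subsection{Expanding cocycles}

The first lemma is our source of admissible families.

\begin{lemma} \label{source}
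Let $A \in C(X,\SL(2,\R))$, $M=3\|A\|$ and $y>0$.  If
$c \in C(X,\slt(2,\C))$ satisfies $\|c\| \leq 1$ and
$\|\Im c-yJ\| \leq y/2$, then $B=e^cA$ is $(y/M^2)$-expanding and
$\|B\| \leq M$.
\end{lemma}

\begin{proof}
The bound on $\|B\|$ is clear.  Fix $x$, omit it from the notation, and let
$\eta(t)=e^{tc}A\xi$ for $0 \leq t \leq 1$.  Since $\SL(2,\R)$ preserves $q$,
we have $q(\eta(0))=q(\xi)$, and $\Re c$ does not contribute to the
derivative of $q(\eta)$.  Hence
\[
\frac {d} {dt}\, q(\eta)=2 \Re \langle J\eta,(\Im c)\eta \rangle
\geq y|\eta|^2 \geq \frac {y} {M^2} \max\{|\xi|,|B\xi|\}^2.
\]
So $q(B\xi)-q(\xi)$ is at least the right-hand side.  Adding these
inequalities along $n$ steps of an orbit, and keeping only the first or the
last gain, we get
$q(B_n\xi)-q(\xi) \geq yM^{-2}\max\{|\xi|,|B_n\xi|\}^2$, which implies
\eqref{exp}.
\end{proof}

\begin{lemma} \label{lyap}
\begin{enumerate}
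\item If $B$ is $\kappa$-expanding and $n \geq 2$, then
\[
L(B) \geq \frac 1 {2n} \int \ln \Big(1+\frac \kappa 9 \|B_n(x)\|\Big)
\, d\mu(x).
\]
\item If $B^{z,s}$ is admissible, then $(z,s) \mapsto L(B^{z,s})$ is
pluriharmonic on $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell(\xi)=\xi_1+i\xi_2$.  Then $|\ell(\xi)|^2=|\xi|^2+q(\xi)$, so
$|\xi| \leq |\ell(\xi)| \leq \sqrt 2\,|\xi|$ on the cone $\{q>0\}$.  We claim
that if a matrix $T$ maps this cone into itself and $q(\xi)>0$, then
\begin{equation} \label{cone}
\|T\|\, q(\xi) \leq 6\,|\xi|\,|\ell(T\xi)| \leq 9\,|\xi|\,|T\xi|.
\end{equation}
Indeed, let $r=q(\xi)/(3|\xi|) \leq |\xi|/3$.  Whenever $|\eta| \leq r$ we
have $q(\xi+\eta) \geq q(\xi)-2r|\xi|-r^2>0$, and therefore
$\ell(T\xi)+\ell(T\eta) \neq 0$.  As $\eta$ may be multiplied by any complex
number of modulus at most $1$, this forces $|\ell(T\eta)| \leq |\ell(T\xi)|$.
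Thus $|T(\xi \pm \eta)| \leq |\ell(T(\xi \pm \eta))| \leq 2|\ell(T\xi)|$,
whence $|T\eta| \leq 2|\ell(T\xi)|$.  This proves \eqref{cone}.

Let $\xi^0=(i,1)/\sqrt 2$, so that $q(\xi^0)=|\xi^0|=1$.

(1) By \eqref{exp} and \eqref{cone},
$q(B_n(x)\xi) \geq (1+\frac \kappa 9 \|B_n(x)\|)\,q(\xi)$ whenever
$q(\xi)>0$.  Iterating,
\[
2\ln \|B_{kn}(x)\| \geq \ln q(B_{kn}(x)\xi^0) \geq
\sum_{j=0}^{k-1} \ln \Big(1+\frac \kappa 9 \|B_n(f^{jn}(x))\|\Big).
\]
Integrate, divide by $2kn$, and let $k \to \infty$.

(2) By \eqref{cone}, $\|T\|/6 \leq |\ell(T\xi^0)| \leq \sqrt 2\,\|T\|$ for
$T=B^{z,s}_n(x)$, where $(z,s) \in \Omega$ and $n \geq 2$.  Hence
\[
L(B^{z,s})=\lim_{n \to \infty} \frac 1 n \int
\ln |\ell(B^{z,s}_n(x)\xi^0)| \, d\mu(x)
\]
is a pointwise limit of uniformly bounded pluriharmonic functions on
$\Omega$, and so is pluriharmonic.
\end{proof}

\subsection{Proof of Theorem \ref{bound}}

Let $D=\{|z|<1,\ \Im z>0\}$ and $\Gamma=\{|z|=1,\ \Im z>0\}$, and put
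\[
h_s(z)=L(B^{z,s(1-z^2)}), \qquad |s|<1/2.
\]
The point $(z,s(1-z^2))$ lies in $\Omega$ in each of the following cases:
\begin{itemize}
\item[(a)] $z \in D$ and $s$ is real, because $|\Im z^2| \leq 2\Im z$ on $D$;
\item[(b)] $z \in \Gamma$ and $s$ is complex, because $|1-z^2|=2\Im z$ on
$\Gamma$.
\end{itemize}
For real $s$, Lemma \ref{lyap}(2) shows that $h_s$ is harmonic near
$D \cup \Gamma$.  If $s$ is moreover small enough, then $h_s$ vanishes on
$[-1,1]$ by hypothesis.  Being non-negative and upper semicontinuous, it is
continuous at these points too.  Thus, for $0<y<1$ and small real $s$,
\begin{equation} \label{poisson}
h_s(iy)=\int_\Gamma h_s(z) \, d\omega_y(z),
\end{equation}
where $\omega_y$ is the harmonic measure of $D$ at $iy$.

Fix $y$.  The left-hand side of \eqref{poisson} is real analytic in
$s \in (-1/2,1/2)$, by (a).  So is the right-hand side: by (b), it is an
integral of uniformly bounded harmonic functions of $s$ in the disk
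$|s|<1/2$.  Therefore \eqref{poisson} also holds for $s=1/4$.  On $\Gamma$ we
have $h_s \leq \ln M$, and
$\omega_y(\Gamma)=\frac 2 \pi \arg \frac {1+iy} {1-iy}
=\frac 4 \pi \arctan y \leq 2y$.  Together with Lemma \ref{lyap}(1), this
gives
\begin{equation} \label{compare}
\frac 1 {2n} \int \ln \Big(1+\frac {\theta y} 9
\big\|B_n^{iy,(1+y^2)/4}(x)\big\|\Big) \, d\mu(x)
\leq h_{1/4}(iy) \leq 2y \ln M.
\end{equation}
Divide by $y$ and let $y \to 0$, with $n$ fixed.  The integrand divided by
$y$ tends uniformly to $\frac \theta 9 \|B_n^{0,1/4}(x)\|$, and the theorem
follows. \qed

\section{Density of positive exponents} \label{sec3}

From now on, $f$ is not periodic on $\supp \mu$.  This hypothesis enters only
through the following weak form of the Rokhlin Lemma.

\begin{lemma} \label{tower}
For each $n \geq 2$ there are an invariant probability measure $\nu_n$ and a
Borel set $S_n$ such that $S_n,f(S_n),\dots,f^{n-1}(S_n)$ are disjoint,
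$\nu_n(S_n)>1/(2n)$, and every cocycle with zero exponent for $\mu$ has zero
exponent for $\nu_n$.
\end{lemma}

\begin{proof}
The set $Y=\{x : f^k(x) \neq x \text{ for } 0<k<n\}$ is open and invariant.
It meets $\supp \mu$, since $f^{n!}$ is not the identity there, so
$\mu(Y)>0$.  Let $\nu_n$ be the normalized restriction of $\mu$ to $Y$.  The
last assertion holds because $\nu_n \leq \mu/\mu(Y)$ and the integrands
defining $L$ are non-negative.

Write $Y=\bigcup_{j \geq 1} U_j$, with $U_j$ open and disjoint from
$f^k(U_j)$ for $0<k<n$.  Define inductively
$R_j=U_j \setminus \bigcup_{i<j} \bigcup_{|k|<n} f^k(R_i)$, and let
$S_n=\bigcup_j R_j$.  By construction, $S_n$ is disjoint from $f^k(S_n)$ for
$0<k<n$, and the $2n-1$ sets $f^k(S_n)$, $|k|<n$, cover $Y$.
\end{proof}

\subsection{Proof of Theorem \ref{general}} \label{pfgeneral}

If the theorem fails, there are $A \in \BB$ and an open neighborhood $W$ of
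$0$ in $\bb$ such that $L(e^cA)=0$ for all $c \in W$.  Choose $b \in \bb$
with $\|b-J\| \leq 1/4$, and then $0<\epsilon \leq 1/3$ such that
$\epsilon tb \in W$ for all $t \in [-1,1]$.  Set
\[
M=3\|A\|, \qquad C=36\,\epsilon^{-1}M^2 \ln M, \qquad \delta=\epsilon/16.
\]

Given $w \in \bb$ with $\|w\| \leq 1/4$, consider
\[
B^{z,s}=e^{\epsilon(zb+sw)}A.
\]
For $(z,s) \in \Omega$, Lemma \ref{source} applies with $c=\epsilon(zb+sw)$
and $y=\epsilon \Im z$, so this family is $(M,\epsilon/M^2)$-admissible.  The
set of $(t,s) \in \R^2$ with $\epsilon(tb+sw) \in W$ is open and contains
$[-1,1] \times \{0\}$.  Hence Theorem \ref{bound}, applied with $\nu_n$ in
place of $\mu$, shows that $a=\epsilon w/4$ satisfies
\begin{equation} \label{linear}
\int \|(e^aA)_n(x)\| \, d\nu_n(x) \leq Cn \qquad \text{for all } n \geq 2.
\end{equation}
For each $n$, the left-hand side is continuous in $a$ for the uniform norm.
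Since $\bb$ is dense, \eqref{linear} holds for every $a \in C(X,\slt(2,\R))$
with $\|a\| \leq \delta$.

Now fix $n \geq 2$ with $e^{\delta n}>4Cn^2$.  As $\det A_n(x)=1$, one of the
two columns of $A_n(x)$ has norm at least $1$.  So there are a coordinate
vector $u \in \R^2$ and a compact set $K \subset S_n$ such that
$\nu_n(K)>1/(4n)$ and $|A_n(x)u| \geq 1$ on $K$.  For $x \in K$ and
$0 \leq k<n$, let $a(f^k(x))$ be $\delta$ times the orthogonal reflection of
$\R^2$ that fixes $A_{k+1}(x)u$.  This is a traceless matrix of norm
$\delta$.  The compact sets $f^k(K)$, $0 \leq k<n$, are disjoint, so $a$ is
well defined and continuous on their union.  By the Tietze theorem, followed
by radial retraction onto the ball, it extends to $a \in C(X,\slt(2,\R))$
with $\|a\| \leq \delta$.

For $x \in K$, each factor $e^{a(f^k(x))}$ multiplies $A_{k+1}(x)u$ by
$e^\delta$, so $(e^aA)_n(x)u=e^{\delta n}A_n(x)u$.  Therefore
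\[
\int \|(e^aA)_n(x)\| \, d\nu_n(x) \geq \frac {e^{\delta n}} {4n}>Cn,
\]
contradicting \eqref{linear}. \qed

\subsection{Proof of Theorem \ref{sch}} \label{pfsch}

We need substitutes for Lemma \ref{source} and for the stretching
perturbation.

\begin{lemma} \label{schsource}
Let $v,b,w \in C(X,\R)$ with $\|b-1\| \leq 1/4$ and $\|w\| \leq 1/4$, and let
$0<\epsilon \leq 1/3$.  Then $B^{z,s}=A^{(v+\epsilon(zb+sw))}$ is
$(M,\epsilon/M^2)$-admissible, with $M=\|v\|+2$.
\end{lemma}

\begin{proof}
Fix $(z,s) \in \Omega$, and put $v'=v+\epsilon(zb+sw)$, $B=A^{(v')}$ and
$y=\epsilon \Im z$.  Then $\|B\| \leq \|v'\|+1 \leq M$ and $2\Im v' \geq y$.
We have $q(B\xi)=q(\xi)+2(\Im v')|\xi_1|^2$, so $q$ never decreases along an
orbit.  Since the second coordinate of $B\xi$ is $\xi_1$, two steps give
\[
q(B_2\xi)-q(\xi) \geq y|B\xi|^2 \geq yM^{-2}\max\{|\xi|,|B_2\xi|\}^2.
\]
Applying this to the first two or the last two of $n$ steps yields
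\eqref{exp}.
\end{proof}

The stretching comes from a second moment computation of the kind familiar
for random potentials.

\begin{lemma} \label{schgrowth}
Let $v \in C(X,\R)$, $\delta>0$, and let $n \geq 2$ be even.  There is
$a \in C(X,\R)$ with $\|a\| \leq \delta$ and
\[
\int \|A_n^{(v+a)}(x)\| \, d\nu_n(x) \geq \frac {(1+2\delta^2)^{n/8}} {2n}.
\]
\end{lemma}

\begin{proof}
Fix $x$, and let $G_k=A^{(v)}(f^k(x))$.  For independent fair signs
$\tau_0,\dots,\tau_{n-1}$, define $T_0=I$ and
$T_{k+1}=(G_k+\operatorname{diag}(\delta\tau_k,0))\,T_k$.  Let $P_k$ be the
expectation of $T_kT_k^t$, let $p_k$ be its upper left entry, and let
$d_k=\det P_k$.  Then
\[
P_{k+1}=G_kP_kG_k^t+\operatorname{diag}(\delta^2p_k,0),
\]
and the lower right entry of this symmetric matrix is $p_k$.  Hence
$d_{k+1}=d_k+\delta^2p_k^2$ and $d_k \leq d_{k+1} \leq p_kp_{k+1}$, so
\[
d_{k+2}=d_k+\delta^2(p_k^2+p_{k+1}^2) \geq (1+2\delta^2)\,d_k.
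\]
Since $d_0=1$ and $d_n \leq \|P_n\|^2 \leq \max_\tau \|T_n\|^4$, some
sequence of signs gives $\|T_n\| \geq (1+2\delta^2)^{n/8}$.  Let $\tau(x)$ be
the first such sequence in lexicographic order.

The function $\tau$ is Borel and takes finitely many values, so it is
continuous on a compact set $K \subset S_n$ with $\nu_n(K)>1/(2n)$.  Put
$a(f^k(x))=\delta\tau_k(x)$ for $x \in K$ and $0 \leq k<n$, and extend $a$ by
the Tietze theorem.
\end{proof}

If Theorem \ref{sch} fails, there are $E \in \R$, $v \in V$ and an open
neighborhood $W$ of $0$ in $V$ such that $L(E-v+c)=0$ for all $c \in W$.
Choose $b \in V$ with $\|b-1\| \leq 1/4$, and $0<\epsilon \leq 1/3$ with
$\epsilon tb \in W$ for all $t \in [-1,1]$.  For $w \in V$ with
$\|w\| \leq 1/4$, Lemma \ref{schsource} allows us to apply Theorem
\ref{bound} to $A^{(E-v+\epsilon(zb+sw))}$ and $\nu_n$.  Since $V$ is dense,
we obtain a constant $C$ such that
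$\int \|A_n^{(E-v+a)}(x)\| \, d\nu_n(x) \leq Cn$ for all $n \geq 2$ and all
$a \in C(X,\R)$ with $\|a\| \leq \epsilon/16$.  For large even $n$, this
contradicts Lemma \ref{schgrowth}. \qed

\section{Prevalence for Schr\"odinger cocycles} \label{sec4}

For Theorem \ref{prev} we use a variant of Theorem \ref{bound} in which $L$
is only assumed to vanish on a sequence of parallel segments.

\begin{thm} \label{bound2}
Let $B^{z,s}$ be $(M,\theta)$-admissible, and let $s_j \to 0$ be distinct
real numbers.  If $L(B^{t,s_j})=0$ for all $t \in (-2,2)$ and all $j$, then
\[
\int \|B^{0,1/8}_n(x)\| \, d\mu(x) \leq \frac {288 \ln M} {\theta}\, n
\qquad \text{for all } n \geq 2.
\]
\end{thm}

We first derive prevalence from this estimate.

\begin{proof}[Proof of Theorem \ref{prev}]
Choose non-zero $w_1,w_2,\ldots \in V$ forming a dense subset of the ball
$\{\|w\| \leq 1/4\}$ of $C(X,\R)$.  Let $m$ be the law of
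$\sum_k t_k 2^{-k} w_k/\|w_k\|_V$, where the $t_k$ are independent and
uniform in $[0,1]$.  It has compact support in $V$.

Fix rational numbers $E_0$ and $0<\epsilon \leq 1/3$, and let $N$ be the set
of $v \in V$ such that $L(E-v)=0$ whenever $|E-E_0| \leq 2\epsilon$.  It is a
Borel set, since the maximum of $L(E-v)$ over these $E$ is upper
semicontinuous in $v$.  The potentials excluded by the theorem form the union
of these countably many sets $N$.  So it suffices to show that every
translate of $N$ is $m$-null.

Write $M(v)=\|E_0-v\|+2$, and let $O_k$ be the open set of $v \in V$ such
that
\[
\int \|A_n^{(E_0-v+\epsilon w_k/8)}(x)\| \, d\nu_n(x)>
288\,\epsilon^{-1}M(v)^2 \ln M(v)\, n \qquad \text{for some } n \geq 2.
\]
By Lemma \ref{schgrowth} with $\delta=\epsilon/32$, the sets $O_k$ cover $V$.
If $v \in O_k$, then $0$ is not an accumulation point of
$\{s \in \R : v-\epsilon sw_k \in N\}$.  Otherwise, by Lemma \ref{schsource},
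Theorem \ref{bound2} would apply to $A^{(E_0-v+\epsilon(z+sw_k))}$ and
$\nu_n$, and would give the opposite inequality.  Thus $N \cap O_k$ meets
each line parallel to $w_k$ in a discrete, hence countable, set.  Integrating
first in $t_k$, we see that all translates of $N \cap O_k$ are $m$-null.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound2}]
We may assume that $|s_j| \leq 1$.  By Lemma \ref{lyap}(2),
$h(z,s)=L(B^{z,s})/\ln M$ is pluriharmonic on $\Omega$ with values in
$[0,1]$, so $g=\partial h/\partial z$ is holomorphic there.  If
$|z| \leq 1$, $\Im z>0$ and $s \in [-1,1]$, then $\Omega$ contains the open
polydisk of radius $\Im z/2$ about $(z,s)$.  The gradient estimate for
harmonic functions in $z$, followed by the Cauchy estimate in $s$, gives
\begin{equation} \label{cauchy}
\frac 1 {k!}\, |\partial_s^k g(z,s)| \leq (2/\Im z)^{k+1}, \qquad k \geq 0.
\end{equation}

Let $H(z)$ be the $k$-th divided difference of $s \mapsto h(z,s)$ at the
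nodes $s_j,\dots,s_{j+k}$.  It is a linear combination of the functions
$h(\cdot,s_i)$, which tend to $0$ at each point of $(-2,2)$ by upper
semicontinuity.  By Schwarz reflection, $H$ extends harmonically to $|z|<2$
with $H(\overline z)=-H(z)$.  A $k$-th divided difference is bounded by $1/k!$
times the supremum of the $k$-th derivative.  So by \eqref{cauchy} and
symmetry, the holomorphic function $G=\partial H/\partial z$ satisfies
$|G(z)| \leq (2/|\Im z|)^{k+1}$ on the unit circle.

We remove the growth near $\pm 1$ by a classical device.  Since
$|1-z^2|=2|\Im z|$ on the circle, the maximum principle gives
$|(1-z^2)^{k+1}G(z)| \leq 4^{k+1}$ in the unit disk.  In particular
$|\nabla H|=2|G| \leq 8 \cdot 4^k$ on the segment $[0,i]$, so
$|H(iy)| \leq 8 \cdot 4^k y$ for $0<y<1$.

Letting $j \to \infty$, we find that the $k$-th Taylor coefficient at $0$ of
the real analytic function $s \mapsto h(iy,s)$, $s \in (-2,2)$, has modulus
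at most $8 \cdot 4^k y$.  Its Taylor series therefore converges to it on
$(-1/4,1/4)$, and $h(iy,1/8) \leq 16y$.  By Lemma \ref{lyap}(1),
\[
\frac 1 {2n} \int \ln \Big(1+\frac {\theta y} 9
\big\|B_n^{iy,1/8}(x)\big\|\Big) \, d\mu(x) \leq 16y \ln M.
\]
As with \eqref{compare}, it remains to divide by $y$ and let $y \to 0$.
\end{proof}

\end{document}
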